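\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Slice rank and strength of Shioda polynomials]{Linear spaces on Delsarte hypersurfaces and the slice rank and strength of Shioda polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

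\begin{abstract}
We prove the conjecture of Gesmundo, Ghosal, Ikenmeyer and Lysikov that the Shioda polynomial of degree $d\ge3$ in $n+2$ variables, $n\ge2$ even, has slice rank $\frac n2+2$, the cubic surface being the only exception. We show that its strength has the same value when $d$ is odd, and for all but finitely many pairs $(n,d)$ with $d$ even. We also decide which smooth Delsarte hypersurfaces of degree at least $7$ contain a linear space of half their dimension.
\end{abstract}

\maketitle

\section{Introduction}

Writing a form as a short sum of products amounts to finding special subvarieties of the hypersurface that it defines. For a general form, these can be excluded by counting parameters. For an explicit form, which is the case of interest in complexity theory, the problem is more delicate.

Let $F$ be a complex form of degree $d\ge3$ in $N$ variables. Its \emph{strength} $\str(F)$ is the least $s$ such that
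\begin{equation}\label{dec}
F=f_1g_1+\dots+f_sg_s
\end{equation}
with $f_i,g_i$ forms of positive degree. Its \emph{slice rank} $\sr(F)$ is the least such $s$ when the $f_i$ are required to be linear, that is, the least codimension of a linear subspace on which $F$ vanishes. The common zeros of the $f_i$ and $g_i$ are singular points of $\{F=0\}$. Hence, for a smooth hypersurface,
\begin{equation}\label{easy}
\sr(F)\ge\str(F)\ge N/2.
\end{equation}
This estimate underlies Kumar's lower bound for homogeneous algebraic branching programs \cite{k}.

In order to go beyond \eqref{easy}, Gesmundo, Ghosal, Ikenmeyer and Lysikov \cite{ggil} studied the \emph{Shioda polynomials}
$$S_{n,d}=x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_{n-1}^{d-1}x_n+x_n^{d-1}x_0+y^d,$$
which define smooth hypersurfaces of dimension $n$. For $n$ even we have $S_{n,d}\in(x_0,x_2,\dots,x_n,y)$, so the slice rank is either $\frac n2+1$ or $\frac n2+2$. The second value is established in \cite{ggil} in low-dimensional cases ($n\le4$), and is conjectured there for every even $n$. In geometric terms, the conjecture says that the hypersurface contains no linear space of dimension $\frac n2$.

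Our first result settles it.

\begin{bthm}\label{slice}
Let $n\ge2$ be even and let $d\ge3$, with $(n,d)\ne(2,3)$. Then $\sr(S_{n,d})=\frac n2+2$.
\end{bthm}

The exception is necessary, since a cubic surface contains lines.

Shioda \cite{s2} introduced these hypersurfaces as explicit instances of the Noether--Lefschetz theorem. For example, he proved that they have Picard number $1$ when $n=2$ and $d\ge5$ is prime. Whenever there are no primitive Hodge classes, the strength is $\frac n2+2$ as well. But such classes do exist, in every even dimension, as soon as $d$ is even (see Remark \ref{exist}). We show that nevertheless they almost never come from a decomposition \eqref{dec}.

\begin{bthm}\label{strength}
Let $n\ge2$ be even and let $d\ge3$. Then $\str(S_{n,d})=\frac n2+2$ in the following cases:
\begin{itemize}
\item[(a)] $d$ is odd and $(n,d)\ne(2,3)$;
\item[(b)] $d$ is even and $(n,d)$ lies outside a finite set.
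\end{itemize}
\end{bthm}

We do not know whether the finite set in (b) can be taken to be empty, and our proof does not bound it effectively when $d\in\{4,6,8\}$.

A homogeneous algebraic branching program for $F$ is an expression $F=A_1\cdots A_d$, where $A_i$ is a $w_{i-1}\times w_i$ matrix of linear forms and $w_0=w_d=1$. Its size is $w_1+\dots+w_{d-1}$. Cutting the product after $A_i$ shows that $w_i\ge\str(F)$ for $1\le i\le d-1$. Thus we get

\begin{bcor}
In the cases of Theorem \ref{strength}, every homogeneous algebraic branching program for $S_{n,d}$ has size at least $(d-1)(\frac n2+2)$.
\end{bcor}

This exceeds by $d-1$ the bound that follows from \cite{k}.

Shioda polynomials belong to the class of \emph{Delsarte} forms, those with as many monomials as variables. By \cite{ks}, after rescaling the variables, a smooth Delsarte hypersurface of degree $d\ge3$ has equation
$$F_\sigma=\sum_{i=1}^Nx_i^{d-1}x_{\sigma(i)},$$
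where $\sigma$ is a map from $\{1,\dots,N\}$ to itself that is injective on the set of its non-fixed points. The indices then split into \emph{loops}, that is, cycles of length at least $2$, and \emph{chains} $i_1\mapsto\dots\mapsto i_k=\sigma(i_k)$ of length $k\ge1$. Apart from small degrees, we can treat all of these.

\begin{bthm}\label{delsarte}
Let $N$ be even and let $d\ge7$. Then $\sr(F_\sigma)=N/2$ if and only if, for every odd $k\ge3$, the number of loops of length $k$ is even.
\end{bthm}

To prove Theorem \ref{slice} we reduce a linear space modulo a prime dividing $d-1$. The matroid of the reduction turns out to be cyclically symmetric. This puts the linear space in sufficiently general position to contradict the polarized equation. For Theorem \ref{strength} we find a group of diagonal automorphisms that fixes every Hodge class but cannot preserve the ideal $(f_1,g_1,\dots,f_s,g_s)$. The analysis of Hodge classes by means of character sums follows the one used for Fermat varieties in \cite{s1,a}.

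\section{Notation and conventions}

The ground field is $\C$, except for the reductions modulo a prime in Lemmas \ref{chars} and \ref{position}. The following notation is in force everywhere but in Section \ref{secdel}.

\begin{notation}\hfill
\begin{itemize}
\item $n=2m-2$ with $m\ge2$, and $L=n+1=2m-1$. The indices of the $x_j$ are read modulo $L$.
\item $e=d-1$, $h=-e$ and $M=e^L+1=1-h^L$. Thus $d\mid M$ and $h\equiv1\pmod d$.
\item $F=S_{n,d}$, $X=\{F=0\}\subset\PP^{n+1}$ and $H$ is the hyperplane class.
\item $S=\C[x_0,\dots,x_n,y]$, $\mathfrak m$ is its irrelevant ideal, $J_F$ is the Jacobian ideal of $F$ and $R=S/J_F$.
\item A root of unity $\zeta\in\mu_M$ acts by $x_j\mapsto\zeta^{h^j}x_j$, $y\mapsto y$. This preserves $F$.
\item We identify $a\in\Z/M$ with the character $\zeta\mapsto\zeta^a$ of $\mu_M$.
\item $\fr{x}$ is the fractional part of $x$, and $\varphi$ is Euler's function.
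\item $\partial_u$ is the derivative in the direction of a vector $u$.
\end{itemize}
\end{notation}

\section{Generalities on Shioda hypersurfaces}

We have
\begin{equation}\label{grad}
\frac{\partial F}{\partial x_{j+1}}=x_j^e+e\,x_{j+1}^{e-1}x_{j+2},\qquad\frac{\partial F}{\partial y}=(e+1)y^e.
\end{equation}
At a common zero of these forms, the numbers $z_j=x_j^ex_{j+1}$ satisfy $z_j=hz_{j+1}$. They all vanish, because $h^L\ne1$, and then \eqref{grad} gives $x_j=0$ for all $j$ and $y=0$. So $X$ is indeed smooth.

For $a\in\Z/M$ set
$$w(a)=\sum_{k=0}^{L-1}\fr{\frac{ah^k}M}+\fr{-\frac ad}.$$

\begin{lemma}\label{chars}
If the character $a$ occurs in $H^{n+1-w,w-1}_{\rm prim}(X)$, then $d\nmid a$ and $w=w(a)$.
\end{lemma}
\begin{proof}
By Griffiths' theorem \cite[Cor.~6.12]{vo}, taking the residue of $A\Omega/F^w$, with $\Omega$ the standard twisted volume form of $\PP^{n+1}$, gives an isomorphism
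\begin{equation}\label{grif}
R_{wd-2m}\cong H^{n+1-w,w-1}_{\rm prim}(X).
\end{equation}
Modulo a prime dividing $e$, the forms \eqref{grad} are the $e$-th powers of the variables. By Nakayama's lemma, $R$ is therefore spanned by the monomials
\begin{equation}\label{mon}
x_0^{c_0-1}\cdots x_n^{c_n-1}y^{b-1},\qquad1\le c_j,b\le e.
\end{equation}
They form a basis, since $\dim R=e^{2m}$. If $\sum_jc_j+b=wd$, the class corresponding to \eqref{mon} has character $a=\sum_jc_jh^j$. In particular $a\equiv-b\pmod d$, so that $d\nmid a$ and $\fr{-a/d}=b/d$.

Consider the integers $A_k=\sum_{j=0}^{L-1}c_{j+k}h^j$, which satisfy $A_k\equiv ah^{-k}\pmod M$. The extreme values of such a sum are obtained by giving the coefficients the values $1$ and $e$ alternately, and they are $1$ and $e^L=M-1$. Hence $A_k=M\fr{ah^{-k}/M}$. On the other hand
$$\sum_{k=0}^{L-1}A_k=\Big(\sum_jc_j\Big)\sum_{j=0}^{L-1}h^j=\frac Md\sum_jc_j.$$
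It follows that $w(a)=(\sum_jc_j+b)/d=w$.
\end{proof}

\begin{defi}
A \emph{Hodge character} is an element $a\in\Z/M$ such that some rational primitive class of type $(m-1,m-1)$ on $X$ has a nonzero component in the eigenspace of $a$.
\end{defi}

The set of Hodge characters is stable under Galois conjugation. Thus, if $a$ is one of them, Lemma \ref{chars} gives
\begin{equation}\label{hodge}
w(ta)=m\quad\text{for all }t\in(\Z/M)^\times.
\end{equation}

\begin{remark}\label{exist}
Let $d$ be even. The monomial \eqref{mon} with $b=c_0=\dots=c_n=d/2$ has character $M/2$. The eigenspace of this character is defined over $\Q$, and it has type $(m-1,m-1)$ by Lemma \ref{chars}. So $X$ carries a nonzero primitive Hodge class.
\end{remark}

\section{Linear spaces of half dimension}

This section is devoted to Theorem \ref{slice}. The main step is the following general position statement.

\begin{lemma}\label{position}
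Let $\Lambda\subset\C^{2m}$ be a subspace of dimension $m$ on which $F$ vanishes, let $i\in\Z/L$ and let $k$ be prime to $L$. Then each of the following lists restricts to a basis of $\Lambda^*$:
\begin{itemize}
\item[(i)] $x_i,x_{i+k},\dots,x_{i+(m-1)k}$;
\item[(ii)] $x_i,x_{i+k},\dots,x_{i+(m-2)k},y$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a prime $p\mid e$ and a valuation ring $\mathcal O$ of $\C$ whose residue field $\Bbbk$ has characteristic $p$. Note that $\Bbbk$ is algebraically closed. Normalizing a Pl\"ucker coordinate of minimal valuation, we see that $\Lambda\cap\mathcal O^{2m}$ is a free direct summand of rank $m$. Let $C\subset\Bbbk^{2m}$ be its reduction. Coordinates that are independent on $C$ are independent on $\Lambda$, so it is enough to prove the lemma for $C$.

Index the coordinates by $E=\Z/L\cup\{\infty\}$, with $\infty$ corresponding to $y$. Let $\sigma$ be the permutation of $E$ given by $j\mapsto j+1$ and $\infty\mapsto\infty$. The gradient of $F$ maps $\Lambda$ into $\Lambda^\perp$. Reducing \eqref{grad}, we obtain a morphism
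$$\psi:C\to C^\perp,\qquad\psi(v)_{\sigma(j)}=v_j^e\quad(j\in E).$$
It is homogeneous and vanishes only at the origin, and $\dim C=\dim C^\perp$. Hence it is finite and surjective. Consequently, the supports of the vectors of $C^\perp$ are exactly the images under $\sigma$ of the supports of the vectors of $C$.

Call a subset $B\subset E$ with $m$ elements a \emph{basis} if the coordinates in $B$ are independent on $C$. This means that no nonzero vector of $C$ is supported in $E\setminus B$. By the above, it is equivalent to ask that no nonzero vector of $C^\perp$ be supported in $\tau(B):=\sigma(E\setminus B)$, that is, that $\tau(B)$ be a basis. Since $L$ is odd, we have $\tau^L(B)=E\setminus B$ and $\tau^{L+1}(B)=\sigma(B)$. So the set of bases is stable under complements and under $\sigma$.

In particular, some bases contain $\infty$ and some do not. Therefore the $x_j$ span $C^*$, and $C'=C\cap\{y=0\}$ has dimension $m-1$. Let $D$ be either $C$ or $C'$. The $x_j$ span $D^*$, and the linear independence on $D$ of a set of them is unaffected by shifting the indices. Let $r$ be maximal such that $x_i,x_{i+k},\dots,x_{i+(r-1)k}$ are independent on $D$. Shifting, we find that for every $j$ the form $x_{j+rk}$ is a combination, on $D$, of $x_j,x_{j+k},\dots,x_{j+(r-1)k}$. As $k$ generates $\Z/L$, it follows inductively that the $r$ chosen forms span $D^*$. Thus $r=\dim D$, which gives (i) for $D=C$ and (ii) for $D=C'$.
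\end{proof}

\begin{remark}
When $e$ is a power of $p$, the reduction of $F$ is a twisted Hermitian form. In that case the symmetry found above reflects the known Frobenius invariance of its maximal isotropic subspaces (compare \cite{sh}).
\end{remark}

Surfaces require a separate computation.

\begin{lemma}\label{lines}
If $n=2$ and $d\ge4$, then $X$ contains no line.
\end{lemma}
\begin{proof}
Suppose that it contains one, and let $t$ be an affine coordinate on the part of the line where $y=1$. By Lemma \ref{position}, each $x_j$ restricts to a nonzero multiple of $t-t_j$, with $t_0,t_1,t_2$ distinct. Hence there are $\gamma_j\ne0$ such that
$$\sum_{j\in\Z/3}\gamma_j(t-t_j)^{d-1}(t-t_{j+1})=-1.$$
Set $\delta_j=t_{j+1}-t_j$, and define a linear form on $\C[z]$ by
$$\lambda(P)=\sum_j\gamma_j\big(dP(t_j)+\delta_jP'(t_j)\big).$$
The equation says that $\lambda((t-z)^d)=-d$ for all $t$. So $\lambda$ kills all polynomials of degree less than $d$, and in particular $(z-t_j)^2$ and $(z-t_j)^2(z-t_{j+1})$. Using $\delta_0+\delta_1+\delta_2=0$, we get
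\begin{align*}
\gamma_{j+1}\delta_j(d\delta_j+2\delta_{j+1})+\gamma_{j+2}\delta_{j+2}^2(d-2)&=0,\\
\gamma_{j+1}\delta_j^2\delta_{j+1}+\gamma_{j+2}\delta_{j+2}^2\big((d-3)\delta_{j+1}-\delta_j\big)&=0.
\end{align*}
Taking the determinant shows that each $\rho_j=\delta_{j+1}/\delta_j$ is a root of
$$2(d-3)\rho^2+d(d-4)\rho-d.$$
This polynomial has two real roots. So the three numbers $\rho_j$ are real, and $\rho_j=\rho_{j+1}$ for some $j$. But $\rho_{j+1}=-1-1/\rho_j$, whence $\rho_j^2+\rho_j+1=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
We have to exclude a subspace $\Lambda$ as in Lemma \ref{position}. By Lemma \ref{lines} we may assume that $m\ge3$.

For any $u_1,\dots,u_d\in\Lambda$ we have $\partial_{u_1}\cdots\partial_{u_d}F=0$. This operator kills the monomial $x_j^ex_{j+1}$ if one of the following holds:
\begin{itemize}
\item[(1)] $x_j$ and $x_{j+1}$ both vanish on one of the $u_i$;
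\item[(2)] $x_j$ vanishes on two of the $u_i$.
\end{itemize}
Suppose that we can find at most $d$ vectors $u_i\in\Lambda$ with $y(u_i)=1$ such that (1) or (2) holds for every $j$. Completing the list with further vectors on which $y=1$, we get $0=\partial_{u_1}\cdots\partial_{u_d}F=d!$, a contradiction.

By Lemma \ref{position}(ii), there is a vector of $\Lambda$ with $y=1$ on which any prescribed $m-1$ consecutive $x_j$ vanish. It ensures (1) for $m-2$ consecutive values of $j$. Hence we are done if $d(m-2)\ge2m-1$. This covers $m\ge5$, and $m=4$ with $d\ge4$.

Let $m=3$ and $d\ge4$. By Lemma \ref{position}(ii), with $k=1$ and $k=2$, there are four vectors with $y=1$ on which the coordinates indexed by
$$\{0,1\},\quad\{2,3\},\quad\{4,0\},\quad\{1,3\}$$
vanish, respectively. Then (1) holds for $j=0,2,4$ and (2) holds for $j=1,3$.

It remains to consider $d=3$ and $m\in\{3,4\}$, where $M=33$ and $M=129$ respectively. Let $G\subset\mu_M$ be the subgroup of order $M/3$. The nonzero characters that are trivial on $G$ are $\pm M/3$, and they are Galois conjugate. In both cases $w(M/3)=m-1$, so by \eqref{hodge} they are not Hodge characters. Neither is $0$, by Lemma \ref{chars}. Setting $P=\PP(\Lambda)$, we deduce that
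$$\sum_{\zeta\in G}[\zeta P]=cH^{m-1}$$
for some $c\in\Q$. Intersecting with $P$ shows that $c\in\Z$, while intersecting with $H^{m-1}$ gives $3c=|G|\in\{11,43\}$. This contradiction completes the proof.
\end{proof}

\section{Hodge classes and strength}

We begin with a criterion in terms of diagonal automorphisms.

\begin{lemma}\label{crit}
Let $g$ be an odd divisor of $M$ such that:
\begin{itemize}
\item[(i)] the order of every Hodge character divides $M/g$;
\item[(ii)] $g/\gcd(g,h^j-1)\ge d$ for $1\le j\le L-1$.
\end{itemize}
Then $\str(F)=m+1$.
\end{lemma}
\begin{proof}
If not, then $F=f_1g_1+\dots+f_mg_m$ by \eqref{easy}. The ideal $J=(f_1,g_1,\dots,f_m,g_m)$ contains $J_F$, so its $2m$ generators form a regular sequence. Let $\Delta$ be their Jacobian determinant, and let $Y\subset X$ be the subscheme defined by $f_1,\dots,f_m$.

By \cite[Thm.~1]{vi}, the primitive part of $[Y]$ corresponds under \eqref{grif} to a nonzero multiple of $\Delta\in R_{m(d-2)}$, with a factor depending only on $n$ and $d$. (This does not require $Y$ to be reduced: the formula holds for general $f_i,g_i$, and both sides vary continuously with them as long as $X$ is smooth.) Up to sign, $\Delta$ is the determinant of a matrix expressing the partial derivatives of $F$ in terms of the generators of $J$. Hence $J=(J_F:\Delta)$ by \cite[Cor.~2.3.10]{bh}.

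Let $G=\mu_g$. By (i), $G$ fixes $[Y]$. Therefore $\Delta$ is an eigenvector for $G$ in $R$, and $J$ is $G$-stable. The image of $F$ in
$$J^2/\mathfrak mJ^2\cong{\rm Sym}^2(J/\mathfrak mJ)$$
is nondegenerate and $G$-invariant, so $J/\mathfrak mJ$ is a self-dual representation of $G$ of dimension $2m$. As $g$ is odd, no nontrivial character of $G$ is its own inverse. It follows that
\begin{equation}\label{even}
\dim(J/\mathfrak mJ)^G\ \text{ is even}.
\end{equation}

Let $\zeta$ generate $G$. Choose $2m$ homogeneous generators of $J$ that are eigenvectors of $\zeta$, say of degrees $d_k<d$ and with eigenvalues $\eta_k$. By the Koszul resolution, the graded trace of $\zeta$ on $S/J$ is
$$\frac{\prod_{k=1}^{2m}(1-\eta_kt^{d_k})}{(1-t)\prod_{j=0}^{L-1}(1-\zeta^{h^j}t)}.$$
This is a polynomial in $t$, since $S/J$ has finite length. By (ii), the denominator has $2m$ distinct roots, and the ratio of any two of them has order at least $d$. Hence each factor $1-\eta_kt^{d_k}$ vanishes at no more than one of these roots. There are $2m$ factors, so every root is a zero of exactly one factor. For the root $t=1$ this says that exactly one $\eta_k$ equals $1$, contradicting \eqref{even}.
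\end{proof}

To apply the criterion, we restrict the prime powers that can appear in the order of a Hodge character.

\begin{lemma}\label{orders}
Let $r$ be the order of a Hodge character, let $\ell$ be a prime dividing $r$ but not $d$, and let $q$ be the largest power of $\ell$ dividing $r$. Let $f$ be the order of $h$ modulo $q$. Then $\ell$ is odd, $f$ divides $L$, and:
\begin{itemize}
\item[(i)] if $d$ is odd, then $\varphi(q)=2f$;
\item[(ii)] in any case, either $\varphi(q)\in\{2f,4f\}$ or $q\mid4^L-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $M\equiv d\pmod2$, the prime $\ell$ is odd. Since $h^L\equiv1\pmod M$, we have $f\mid L$. Thus $\Gamma=(\Z/q)^\times/\langle h\rangle$ is cyclic of even order $2\kappa=\varphi(q)/f$, and $-1$ has order $2$ in it.

Let $\chi_0$ be the product of the Legendre symbols modulo the odd primes $p\ne\ell$ dividing $r$. We have $\chi_0(h)=1$, because $h$ has odd order modulo $r$. Call a character $\theta$ of $\Gamma$ \emph{admissible} if $\theta\ne1$ and $\theta(-1)=-\chi_0(-1)$. We claim that, if $\theta$ is admissible, then
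\begin{equation}\label{claim}
r\text{ is even and }\chi_0(2)\theta(2)=1.
\end{equation}

Let $a$ be the given Hodge character. Write $a/M=a'/r$ with $a'$ prime to $r$, and put $B(x)=\fr x-\frac12$. Then \eqref{hodge} reads
$$\sum_{k=0}^{L-1}B\Big(\frac{ta'h^k}r\Big)+B\Big(-\frac{ta}d\Big)=0\quad\text{for all }t\in(\Z/r)^\times.$$
We multiply this by $\chi(t)$, where $\chi=\chi_0\theta$ is regarded as a character modulo $r$, and sum over $t$. The last term depends only on $t$ modulo $\gcd(r,d)$, which divides $r/q$. As $\theta\ne1$, it contributes zero. Since $\chi(h)=1$, the other $L$ terms contribute equally, and we obtain
$$0=\sum_{t\in(\Z/r)^\times}\chi(t)B(t/r)=B_{1,\chi^*}\prod_{p\mid r}\big(1-\chi^*(p)\big).$$
Here $\chi^*$ is the primitive character inducing $\chi$, and the second equality holds because both sides are minus the value at $0$ of the Dirichlet series of $\chi$. The generalized Bernoulli number $B_{1,\chi^*}$ is nonzero because $\chi^*$ is odd (see \cite[Ch.~4]{w}). Every odd prime dividing $r$ divides the conductor of $\chi^*$, so only the factor at $p=2$ can vanish. This proves \eqref{claim}.

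If $\kappa\ge2$, there is an admissible character. When $d$ is odd, so is $r$, and \eqref{claim} then forces $\kappa=1$. This is (i).

As for (ii), assume that $\kappa\ge3$. Let $\eta$ generate the group of even characters of $\Gamma$, which has order $\kappa$. There is a $\theta$ such that both $\theta$ and $\theta\eta$ are admissible: take any odd $\theta$ if $\chi_0$ is even, and $\theta=\eta$ if $\chi_0$ is odd. By \eqref{claim} we get $\eta(2)=1$. Hence $2\equiv\pm h^k\pmod q$ for some $k$, and $4^L\equiv1\pmod q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strength}]
For cubics, strength and slice rank agree, so the case $d=3$ follows from Theorem \ref{slice}.

Suppose next that $d\ge5$ is odd. Call a prime $\ell$ \emph{primitive} if $h$ has order exactly $L$ modulo $\ell$. Such a prime does not divide $d$ and satisfies $\ell\equiv1\pmod{2L}$. Let $Q$ be the largest divisor of $M$ all of whose prime factors are primitive, and set
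\begin{equation}\label{gdef}
g=\begin{cases}Q/(2L+1)&\text{if $2L+1$ is a primitive prime},\\Q&\text{otherwise}.\end{cases}
\end{equation}
If a primitive prime $\ell$ divides the order of a Hodge character, then Lemma \ref{orders}(i) gives $\varphi(q)=2L$, whence $q=\ell=2L+1$. So $g$ satisfies condition (i) of Lemma \ref{crit}. Moreover $g$ is odd and prime to $h^j-1$ for $1\le j\le L-1$, and $g\ge d$ by Lemma \ref{numodd}. Thus Lemma \ref{crit} applies and (a) is proved.

Finally, suppose that $d$ is even. Let $M'$ be the largest divisor of $M$ that is prime to $d$. For each prime $p\mid d$ we have $v_p(M)=v_p(d)+v_p(L)$, by the lifting-the-exponent lemma, so $M'\ge M/(dL)$. Let $K$ be the least common multiple of the prime-to-$d$ parts of the orders of the Hodge characters. Then $g=M'/K$ is odd and satisfies condition (i) of Lemma \ref{crit}.

There are at most $4\sqrt L$ primes $\ell$ with $\ell-1\mid4L$, and an odd prime power $q$ with $\varphi(q)\mid4L$ is at most $6L$. Hence Lemma \ref{orders}(ii) gives
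$$K\le(6L)^{4\sqrt L}\gcd(M,4^L-1).$$
By Lemma \ref{numeven}, it follows that $g\ge2e^{L/3}$ for all but finitely many pairs $(n,d)$.

Now let $1\le j\le L-1$ and put $k=\gcd(j,L)$, so that $k\le L/3$. The integer $\gcd(g,h^j-1)$ is prime to $d$ and divides $e^k+1$, which is a multiple of $d$. It is therefore at most $(e^k+1)/d\le2e^{L/3}/d$. So condition (ii) of Lemma \ref{crit} holds whenever $g\ge2e^{L/3}$, and (b) follows.
\end{proof}

\section{Delsarte hypersurfaces}\label{secdel}

In this section $e=d-1\ge6$. The next lemma uses matroid partition to separate points by products of linear forms, a technique that appears in \cite{nt}.

\begin{lemma}\label{cb}
Let $\ell_1,\dots,\ell_t$, with $t\ge1$, be pairwise non-proportional nonzero linear forms spanning a space of dimension $r$. If there are nonzero linear forms $b_i$ such that $\sum_i\ell_i^eb_i=0$, then $t>2r$.
\end{lemma}
\begin{proof}
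Assume that $t\le2r$. For $A\subseteq T=\{1,\dots,t\}$, let $V_A$ be the span of the $\ell_i$ with $i\in A$, and let $\rk A=\dim V_A$. The function $|A|-2\rk A$ is zero at $\emptyset$ and nonpositive at $T$, so it attains its maximum at some $A\ne T$. Then
$$|B|\le2\big(\rk(A\cup B)-\rk A\big)\quad\text{for all }B\subseteq T\setminus A.$$
Edmonds' theorem \cite{e} says that a matroid in which every subset has cardinality at most twice its rank is a union of two independent sets. Hence $T\setminus A=I_1\sqcup I_2$, where the forms indexed by each $I_k$ are independent modulo $V_A$.

We may assume that $1\in I_1$. Then $\ell_1\notin V_{T_1}$, where $T_1=A\cup I_1\setminus\{1\}$. If $\ell_1\notin V_{I_2}$, put $T_2=I_2$ and $T_3=\emptyset$. Otherwise, choose $j\in I_2$ such that $\ell_j$ occurs in the expression of $\ell_1$, and put $T_2=I_2\setminus\{j\}$ and $T_3=\{j\}$. In both cases $T_1,T_2,T_3$ cover $T\setminus\{1\}$ and $\ell_1\notin V_{T_k}$ for all $k$.

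Choose vectors $u_k$ annihilating $V_{T_k}$ with $\ell_1(u_k)=1$. The operator $\partial_{u_1}^2\partial_{u_2}^2\partial_{u_3}^2$ kills $\ell_i^eb_i$ for every $i\ne1$. It does not kill $\ell_1^eb_1$. This is clear if $b_1$ is proportional to $\ell_1$, and otherwise the coefficient of $\ell_1^{e-6}b_1$ in the result is $e!/(e-6)!$. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delsarte}]
Write $N=2m$.

Assume first that the loops of each odd length can be grouped in pairs. Since $N$ is even, so can the chains of odd length. Fix $\epsilon$ with $\epsilon^d=-1$. On each chain, and on each loop of even length, set the variables in even position equal to zero. This kills all their monomials, except for the $d$-th power of the last variable of each chain of odd length. For each pair of such chains, with last variables $x$ and $x'$, impose $x'=\epsilon x$. For each pair of loops of the same odd length, impose $x_i'=\epsilon x_i$ on corresponding variables. These $m$ equations define a subspace on which $F_\sigma$ vanishes, so $\sr(F_\sigma)=m$ by \eqref{easy}.

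Conversely, let $F_\sigma$ vanish on a subspace $\Lambda$ of dimension $m$, and let $\ell_i$ be the restriction of $x_i$ to $\Lambda$. Let $Z=\{i:\ell_i=0\}$, and divide the other indices into classes according to proportionality of the $\ell_i$. Call a class $P$ \emph{active} if $\sum_{i\in P}\ell_i^e\ell_{\sigma(i)}\ne0$. Suppose that there are $t$ active classes, whose forms span a space of dimension $r$, and $k$ inactive ones. Then $m\le r+k$.

If $\{i\}$ is an inactive class, then $\sigma(i)\in Z$, and $\sigma$ is injective on such indices. Counting indices, we get $2m\ge t+2k$, whence $t\le2r$. By Lemma \ref{cb} we conclude that $t=0$. Then $k=m$ and the count is an equality. Therefore every class has one or two elements, and
\begin{equation}\label{zeros}
Z=\{\sigma(i):\{i\}\text{ is a class}\}.
\end{equation}

Let $\Gamma$ be a loop of odd length. Each element of $\Gamma$ has only one preimage under $\sigma$, namely its predecessor in $\Gamma$. By \eqref{zeros}, $\Gamma$ contains as many elements of $Z$ as one-element classes. So some $i\in\Gamma$ lies in a two-element class $\{i,j\}$, and
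$$\ell_i^e\ell_{\sigma(i)}+\ell_j^e\ell_{\sigma(j)}=0.$$
Since $i$ is the only preimage of $\sigma(i)$, we have $\sigma(j)\ne\sigma(i)$ and, by \eqref{zeros}, $\sigma(i)\notin Z$. Hence $\{\sigma(i),\sigma(j)\}$ is again a two-element class.

It follows that the involution exchanging the elements of each two-element class is defined on all of $\Gamma$, and commutes with $\sigma$ there. It maps $\Gamma$ onto a loop of the same length. That loop differs from $\Gamma$, because the involution has no fixed points and $|\Gamma|$ is odd. Thus the loops of each odd length come in pairs.
\end{proof}

\appendix
\section{Numerical estimates}

We collect here the two inequalities used in the proof of Theorem \ref{strength}.

\begin{lemma}\label{numodd}
Let $e\ge4$ be even and let $L\ge3$ be odd. Then the integer $g$ in \eqref{gdef} satisfies $g>e$.
\end{lemma}
\begin{proof}
Let $\Phi=\Phi_{2L}(e)$ be the value at $e$ of the $2L$-th cyclotomic polynomial. It divides $M$. Let $P$ be the largest prime factor of $L$. Every prime factor of $\Phi$ is primitive, with the possible exception of $P$, and $P^2\nmid\Phi$ (see \cite[Prop.~2]{r}). Hence $g\ge\Phi/\delta$ for some common divisor $\delta$ of $\Phi$ and $P(2L+1)$.

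If $L=3$, then $\Phi=e^2-e+1$ and $\delta\mid21$. For $e\ge22$ we have $\Phi>21e$. For $8\le e\le20$ we have $\Phi>7e$, and $\delta\le7$ because $21\mid\Phi$ only when $e\equiv5,17\pmod{21}$. For $e=4,6$ we have $\Phi=13,31$ and $\delta=1$.

If $L=5$, then $\Phi=e^4-e^3+e^2-e+1$ and $\delta\mid55$. For $e\ge6$ we have $\Phi>e^3(e-1)>55e$. For $e=4$ we have $\Phi=5\cdot41$.

If $L\ge7$, then $\Phi>(e-1)^{\varphi(L)}$. As $(e-1)^{\varphi(L)}/e$ increases with $e$, it suffices to check that
$$3^{\varphi(L)}\ge4P(2L+1).$$
For $L=7,9$ this reads $729\ge420$ and $729\ge228$. In the other cases $u=\varphi(L)$ is at least $8$. Since $P\le u+1$ and $L\le u^2$, the claim follows from $3^u\ge4(u+1)(2u^2+1)$, which holds for all $u\ge8$.
\end{proof}

\begin{lemma}\label{numeven}
For all but finitely many pairs of odd integers $e,L\ge3$ we have
$$e^{2L/3}\ge2(e+1)L\,(6L)^{4\sqrt L}\gcd(e^L+1,4^L-1).$$
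\end{lemma}
\begin{proof}
Suppose first that $e\ge9$. Then $e^{2L/3}\ge e^2\,9^{2L/3-2}$, so it is enough to have
$$e\ge324\,L\,(6L)^{4\sqrt L}\big(4/9^{2/3}\big)^L.$$
The right-hand side tends to $0$ as $L\to\infty$, because $9^{2/3}>4$. So this fails only for finitely many pairs.

If $e\in\{3,5,7\}$, we use the theorem of Bugeaud, Corvaja and Zannier \cite{bcz}: if $a,b\ge2$ are multiplicatively independent integers and $\varepsilon>0$, then $\gcd(a^L-1,b^L-1)<\exp(\varepsilon L)$ for all large $L$. Taking $a=e^2$, $b=4$ and $\varepsilon<\frac23\log3$ gives the inequality for all large $L$.
\end{proof}

\end{document}
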